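\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}

\swapnumbers
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{theorem}[subsection]{Theorem}
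\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{noname}[subsection]{}

\title[Borel subalgebras of $\Lie(\Aut \Aff^2)$]{Borel subalgebras of the Lie algebra\\ of the automorphism group of the affine plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal solvable subalgebras of $\Lie(\Aut\Aff^2)$ in characteristic zero, with no assumption of local finiteness or homogeneity.
Such a subalgebra has dimension one or infinity. Those of infinite dimension correspond bijectively to pairs consisting of an algebraically closed subalgebra $\bk[f]$ of $\bk[x,y]$ and a suitable Lie algebra of derivations of $\bk[f]$, of dimension at most two.
We compute the derived lengths and exhibit families of conjugacy classes with arbitrarily many parameters.
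As an application, we show that the transitive Borel subalgebras are all conjugate if and only if the Jacobian Conjecture holds in dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be an algebraically closed field of characteristic zero and let $B=\bk[x,y]$.
The Lie algebra of the ind-group $\Aut(\Aff^2)$ is the algebra of polynomial vector fields of constant divergence (see \cite{FK}):
$$
\fg=\{\,\xi\in\Der_\bk(B)\mid \dv\xi\in\bk\,\}.
$$
A {\it Borel subalgebra\/} of a Lie algebra is a maximal element of its set of solvable subalgebras.
The subject of this article is the problem of finding all Borel subalgebras of $\fg$, and of deciding which ones are conjugate under $\Aut(\Aff^2)$.

For the group itself the answer is simple: every Borel subgroup of $\Aut(\Aff^2)$ is conjugate to the triangular group \cite{BEE,CKRvS}, whose Lie algebra is
$$
\ft=(\bk+\bk x)\,\partial_x+(\bk[x]+\bk y)\,\partial_y .
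$$
Two classes of solvable subalgebras of $\fg$ have been treated recently.
Arzhantsev and Zaidenberg \cite{AZ} show that the maximal {\it locally integrable\/} solvable subalgebras are the Lie algebras of the Borel subgroups, and hence are the conjugates of $\ft$.
Pal \cite{Pal} treats the {\it regular\/} Borel subalgebras, that is, those generated by homogeneous derivations.
In earlier work, Petravchuk and Iena \cite{PI} described the centralizers and the maximal abelian subalgebras in the algebra of vector fields of divergence zero.
We impose none of these restrictions, and we will see that there are large families of Borel subalgebras that are conjugate neither to $\ft$ nor to a regular one.

\bigskip

\noindent{\bf The classification.}
We call a subalgebra $R$ of $B$ {\it closed\/} if it has transcendence degree one and is algebraically closed in $B$.
The closed subalgebras are the rings $\bk[f]$ where $f$ is nonconstant and is not a polynomial of degree at least $2$ in another element of $B$.
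Given such an $R$, we define
\begin{itemize}
\item $\fn(R)=\{\,\xi\in\fg\mid \xi(R)\subseteq R\,\}$;
\item $\rho_R:\fn(R)\to\Der_\bk(R)$, the restriction homomorphism;
\item $\fw(R)=\rho_R(\fn(R))$.
\end{itemize}

\begin{theoremA}
Every Borel subalgebra of $\fg$ has dimension one or infinity.
\begin{enumerate}[\rm(a)]
\item Those of dimension one are the lines $\bk\xi$ such that $\dv\xi\neq0$ and $\xi$ maps no closed subalgebra into itself.
\item The rule $(R,\fs)\mapsto\rho_R^{-1}(\fs)$ is an $\Aut(\Aff^2)$-equivariant bijection from the set of pairs
$$
\{\,(R,\fs)\mid \text{$R$ is a closed subalgebra of $B$ and $\fs$ is a Borel subalgebra of $\fw(R)$}\,\}
$$
to the set of infinite-dimensional Borel subalgebras of $\fg$.
\end{enumerate}
\end{theoremA}

We say that $R$ is the {\it base\/} of $\rho_R^{-1}(\fs)$. The next result lists the Borel subalgebras that have a given base $R=\bk[f]$.
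Write $H_f=f_x\partial_y-f_y\partial_x$, and let $\partial=d/df\in\Der_\bk(R)$.
The set $R\cap H_f(B)$ is an ideal of $R$. Let $\pi$ be its generator, chosen to be zero or monic in $f$.
For $c\in\bk$ and an integer $m\ge0$ with $m\ne1$, define
$$
\fs_{c,m}=\bk\,(f-c)\partial+\bk\,(f-c)^m\partial .
$$

\begin{theoremB}
Let $R=\bk[f]$ be a closed subalgebra of $B$.
\begin{enumerate}[\rm(a)]
\item $\pi R\,\partial$ is an ideal of $\fw(R)$ of codimension at most one.
\item If $\pi=0$ then $\fn(R)$ is the only Borel subalgebra with base $R$. It contains $RH_f$ as an ideal of codimension at most one.
\item If $\pi\neq0$ then the Borel subalgebras of $\fw(R)$ are the $\fs_{c,m}$ that are contained in $\fw(R)$, together with the lines of $\fw(R)$ that lie in none of these.
Moreover, $\fs_{c,m}\subseteq\fw(R)$ if and only if $\pi=(f-c)^n$ for some $n\le m$ and $\xi(f)=f-c$ for some $\xi\in\fg$. The last condition is automatic when $n\le1$.
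\item A Borel subalgebra $\fb=\rho_R^{-1}(\fs)$ has derived length $1$ if $\fb=RH_f$, derived length $3$ if $\dim\fs=2$, and derived length $2$ in all other cases.
\end{enumerate}
\end{theoremB}

For a general polynomial everything can be computed, and the outcome is an abelian Borel subalgebra.

\begin{corollaryC}
Let $f\in B$ have degree $d\ge3$ and square-free leading form. If $f$ is not of the form $F(x-x_0,y-y_0)+c$ with $F$ homogeneous, then $\bk[f]H_f$ is a Borel subalgebra of $\fg$.
These subalgebras form families of conjugacy classes with arbitrarily many parameters.
\end{corollaryC}

Borel subalgebras of dimension one also exist; one is spanned by $y\partial_x+(y+x^2)\partial_y$ (Example \ref{line}).

\bigskip

\noindent{\bf Transitive Borel subalgebras.}
A subalgebra of $\fg$ is {\it transitive\/} if it spans the tangent space at every point of $\Aff^2$. The algebra $\ft$ has this property, and one may ask whether conjugacy is restored in the transitive case.
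Let $\Phi=(f,g)\in B^2$ have Jacobian determinant $1$, and let $\partial_f,\partial_g\in\Der_\bk(B)$ be the basis dual to $df,dg$. The pull-back of $\ft$ by $\Phi$ is
$$
\ft_\Phi=(\bk+\bk f)\,\partial_f+(\bk[f]+\bk g)\,\partial_g .
$$

\begin{theoremD}
The transitive Borel subalgebras of $\fg$ are exactly the algebras $\ft_\Phi$, and $\ft_\Phi$ is conjugate to $\ft$ if and only if $\Phi$ is an automorphism.
So the transitive Borel subalgebras are all isomorphic, and they are all conjugate if and only if the Jacobian Conjecture holds in dimension two.
\end{theoremD}

For reformulations of that conjecture in terms of finite-dimensional subalgebras of $\fg$, see Regeta \cite{Reg}.

Theorem D also shows where our description stops. Theorems A and B express the Borel subalgebras in terms of the polynomial $f$, but we do not list the polynomials $f$ for which $\pi\neq0$ or $\fw(R)\neq0$.
Already the assertion that $\pi=1$ only when $f$ is a variable is the two-dimensional Jacobian Conjecture.

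\section{Preliminaries}

\begin{noname}\label{ham}
Let $\omega=dx\wedge dy$ and define $\{f,g\}\in B$ by $df\wedge dg=\{f,g\}\,\omega$. Thus $H_f(g)=\{f,g\}$, and $H_f=0$ if and only if $f\in\bk$.
Since closed polynomial $1$-forms are exact,
$$
\fh:=\{\,\xi\in\Der_\bk(B)\mid\dv\xi=0\,\}=\{\,H_g\mid g\in B\,\}.
$$
The subspace $\fh$ has codimension one in $\fg$, and the identity $\dv[\xi,\eta]=\xi(\dv\eta)-\eta(\dv\xi)$ gives $[\fg,\fg]\subseteq\fh$.

Let $\xi\in\fg$ and $\lambda=\dv\xi$. Taking the Lie derivative of $dg\wedge dh=\{g,h\}\,\omega$ along $\xi$, we get
$\{\xi (g),h\}+\{g,\xi (h)\}=\xi(\{g,h\})+\lambda\{g,h\}$. In other words,
\begin{equation}\label{bracket}
[\xi,H_g]=H_{\xi(g)-\lambda g}\qquad\text{for all $g\in B$.}
\end{equation}
In particular, $[H_f,H_g]=H_{\{f,g\}}$.
\end{noname}

\begin{noname}\label{closed}
By the Jacobian criterion, $\{f,g\}=0$ if and only if $f$ and $g$ are algebraically dependent. This gives (i) and (ii) below, and (iii) is immediate from the definition of a closed subalgebra.
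\begin{enumerate}[\rm(i)]
\item If $g\in B\setminus\bk$ then $\ker H_g$ is the unique closed subalgebra that contains $g$.
\item Two closed subalgebras that have a nonconstant element in common are equal.
\item If $R$ is closed then $B\cap\Frac(R)=R$.
\item Each closed subalgebra has the form $\bk[f]$. Indeed, the kernel of a nonzero $\bk$-derivation of $B$ is generated by one element \cite{NN}.
\end{enumerate}
It follows that, for $f\notin\bk$, the ring $\bk[f]$ is closed unless $f=r(f_1)$ for some $f_1\in B$ and some polynomial $r$ of degree at least $2$.
When $R=\bk[f]$, we view the elements of $R$ as polynomials in $f$. We speak of their roots accordingly, and write $r'=\partial(r)$.
\end{noname}

The following fact is classical. We include a short proof.

\begin{lemma}\label{witt}
Let $R=\bk[f]$ with $f\notin\bk$. A solvable subalgebra of $\Der_\bk(R)=R\,\partial$ has dimension at most two, and those of dimension two are the $\fs_{c,m}$.
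\end{lemma}

\begin{proof}
We have $[q\partial,p\partial]=(qp'-q'p)\partial$, which is zero only when $p$ and $q$ are linearly dependent over $\bk$.
So the last nonzero term of the derived series of a solvable subalgebra $\fs\neq0$ is a line $\bk p\partial$, and this line is its own centralizer. As $\fs$ acts on it by scalars, $\dim\fs\le2$.

Suppose that $\dim\fs=2$, and choose $q\partial\in\fs$ such that $qp'-q'p=p$. The rational function $u=-q/p$ satisfies $u'=1/p$. In particular, $p$ has no simple root.
Assume that $n=\deg p$ is positive, and let $s$ be the number of distinct roots of $p$. Then $n\ge2$, the function $u$ is finite at infinity, and $u-u(\infty)$ vanishes there to order $n-1$.
On the other hand, $u$ has $n-s$ poles counted with multiplicity. Hence $s=1$.

So in all cases we may assume that $p=(f-c)^m$ with $m\neq1$. Since $[(f-c)\partial,p\partial]=(m-1)p\partial$, the derivation $(m-1)q\partial-(f-c)\partial$ commutes with $p\partial$ and therefore lies in $\bk p\partial$. Thus $\fs=\fs_{c,m}$. The same bracket shows that each $\fs_{c,m}$ is a solvable subalgebra.
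\end{proof}

\section{The base of a Borel subalgebra}

Given a closed subalgebra $R=\bk[f]$, we set
$$
\fa(R)=\{\,H_r\mid r\in R\,\}=RH_f .
$$

\begin{lemma}\label{kernel}
Let $R$ be a closed subalgebra of $B$.
\begin{enumerate}[\rm(a)]
\item $\fa(R)=\fh\cap\ker\rho_R$, and this is an abelian ideal of $\fn(R)$.
\item $\ker\rho_R$ is a solvable ideal of $\fn(R)$ in which $\fa(R)$ has codimension at most one.
\item $\fa(R)$ is its own centralizer in $\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=\bk[f]$. We have $H_g(f)=0$ if and only if $g\in R$, which gives the equality in (a). The rest of (a) and (b) follow from \ref{ham}.

For (c), suppose that $\xi\in\fg$ commutes with $\fa(R)$ and let $\lambda=\dv\xi$. By \eqref{bracket}, $\xi(r)-\lambda r\in\bk$ for all $r\in R$.
Taking $r=f$ gives $\xi(f)=\lambda f+c$ for some $c\in\bk$. Taking $r=f^2$ then gives $\lambda f^2+2cf\in\bk$. So $\lambda=c=0$, and $\xi\in\fa(R)$ by (a).
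\end{proof}

Studying a solvable algebra of derivations through the constants of an abelian ideal is a standard method; see for instance \cite{MP}. The two cases in the next proof correspond to the two types of abelian subalgebras of $\fh$ found in \cite{PI}.

\begin{proposition}\label{existence}
Let $\fl$ be a solvable subalgebra of $\fg$ such that $\fl\cap\fh\neq0$. There exists a nonzero element $H_g$ of $\fl\cap\fh$ such that $\fl\subseteq\fn(R)$, where $R=\ker H_g$.
\end{proposition}

\begin{proof}
Let $\fm$ be the last nonzero term of the derived series of $\fl\cap\fh$. It is an abelian ideal of $\fl$.
Let $V=\{\,g\in B\mid H_g\in\fm\,\}$. This is a vector space that properly contains $\bk$, and \eqref{bracket} gives
$$
\{V,V\}\subseteq\bk\qquad\text{and}\qquad \xi(V)\subseteq V\ \text{ for all $\xi\in\fl$.}
$$
We claim:
\begin{equation}\label{claim}
\text{there exists $g\in V\setminus\bk$ such that $\xi(g)\in\ker H_g$ for all $\xi\in\fl$.}
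\end{equation}
If $\{V,V\}=0$ then every $g\in V\setminus\bk$ has this property.
Otherwise, choose $g_1,g_2\in V$ with $\{g_1,g_2\}=1$. For $h\in V$, the element $h-\{h,g_2\}g_1+\{h,g_1\}g_2$ has zero bracket with both $g_1$ and $g_2$.
The closed subalgebras $\ker H_{g_1}$ and $\ker H_{g_2}$ are distinct, so this element is constant by \ref{closed}(ii). Hence $V/\bk$ has dimension two.
By Lie's Theorem, the image of $\fl$ in $\mathfrak{gl}(V/\bk)$ has a common eigenvector. So there exists $g\in V\setminus\bk$ with $\xi(g)\in\bk g+\bk$ for all $\xi\in\fl$. This proves \eqref{claim}.

Take $g$ as in \eqref{claim}, and write $R=\ker H_g=\bk[f]$ and $g=r(f)$. For $\xi\in\fl$ we have $r'(f)\,\xi(f)=\xi(g)\in R$ with $r'(f)\neq0$. So $\xi(f)\in B\cap\Frac(R)=R$, that is, $\xi\in\fn(R)$.
\end{proof}

\begin{lemma}\label{uniqueness}
Let $R$ and $R_1$ be closed subalgebras of $B$ and let $g,u\in R\setminus\bk$. If $H_g$ and $uH_g$ belong to $\fn(R_1)$, then $R=R_1$.
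\end{lemma}

\begin{proof}
Write $R_1=\bk[f_1]$. If $H_g(f_1)=0$ then $f_1\in R$. If $H_g(f_1)\neq0$ then $u=uH_g(f_1)/H_g(f_1)$ belongs to $B\cap\Frac(R_1)=R_1$. In both cases \ref{closed}(ii) gives $R=R_1$.
\end{proof}

\begin{noname}\label{admissible}
It costs nothing to prove Theorem A in the presence of a finite group. This covers the algebras $\fg^G$ attached to the quotient surfaces $\Aff^2/G$, and in particular to the toric ones.

Let $G$ be a finite subgroup of $\GL_2(\bk)$. It acts on $B$, $\fg$ and $\fh$.
We say that a closed subalgebra $R$ is {\it $G$-admissible\/} if $R=\ker H_g$ for some nonzero $H_g\in\fh^G$. Then $R$ is $G$-stable, and $R^G\neq\bk$ because $R$ is integral over $R^G$. The algebra $\fa(R)^G$ contains $R^GH_g$, so it has infinite dimension. We write
$$
\rho_{R,G}:\fn(R)^G\to\Der_\bk(R)
$$
for the restriction of $\rho_R$, and $\fw_G(R)$ for its image. If $G$ is trivial then every closed subalgebra is $G$-admissible.
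\end{noname}

\begin{theorem}\label{main}
Let $G$ be a finite subgroup of $\GL_2(\bk)$. Every Borel subalgebra of $\fg^G$ has dimension one or infinity.
\begin{enumerate}[\rm(a)]
\item Those of dimension one are the lines $\bk\xi\subseteq\fg^G$ such that $\dv\xi\neq0$ and $\xi\notin\fn(R)$ for every $G$-admissible $R$.
\item The rule $(R,\fs)\mapsto\rho_{R,G}^{-1}(\fs)$ is a bijection from the set of pairs $(R,\fs)$, where $R$ is $G$-admissible and $\fs$ is a Borel subalgebra of $\fw_G(R)$, to the set of infinite-dimensional Borel subalgebras of $\fg^G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R$ be $G$-admissible. By Lemma \ref{kernel}(b), the kernel of $\rho_{R,G}$ is a solvable ideal of $\fn(R)^G$. Consequently,
\begin{equation}\label{relative}
\text{the Borel subalgebras of $\fn(R)^G$ are the inverse images of those of $\fw_G(R)$.}
\end{equation}
Each of them contains $\fa(R)^G$ and so has infinite dimension. Also, \ref{admissible} and Lemma \ref{uniqueness} give:
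\begin{equation}\label{onlyone}
\text{if $R_1$ is closed and $\fa(R)^G\subseteq\fn(R_1)$, then $R_1=R$.}
\end{equation}

Let $\fb$ be a Borel subalgebra of $\fn(R)^G$ and let $\fl$ be a solvable subalgebra of $\fg^G$ that contains $\fb$.
Since $\fl\cap\fh\supseteq\fa(R)^G\ne0$, Proposition \ref{existence} provides a closed subalgebra $R_1$ with $\fl\subseteq\fn(R_1)$. By \eqref{onlyone} we have $R_1=R$. So $\fl\subseteq\fn(R)^G$, and hence $\fl=\fb$.
This shows that $\fb$ is a Borel subalgebra of $\fg^G$, so the map in (b) is well defined. It is injective, because $\fb$ determines $R$ by \eqref{onlyone}, and then $\fs=\rho_{R,G}(\fb)$.

Now let $\fb$ be any Borel subalgebra of $\fg^G$. If $\fb\cap\fh\neq0$ then Proposition \ref{existence} gives $\fb\subseteq\fn(R)^G$ for some $G$-admissible $R$. Then $\fb$ is a Borel subalgebra of $\fn(R)^G$, and by \eqref{relative} it lies in the image of the map in (b).
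If $\fb\cap\fh=0$ then $\dim\fb\le1$, and in fact $\dim\fb=1$ because $x\partial_x+y\partial_y\in\fg^G$. This proves (b) and the assertion on dimensions.

It remains to prove (a). We have just seen that a Borel subalgebra of dimension one is spanned by an element of nonzero divergence. Let $\xi\in\fg^G$ satisfy $\dv\xi\ne0$.
If $\xi\in\fn(R)$ with $R$ $G$-admissible, then $\bk\xi+\fa(R)^G$ is solvable, so $\bk\xi$ is not maximal.
Conversely, a solvable subalgebra of $\fg^G$ that properly contains $\bk\xi$ meets $\fh$ nontrivially. By Proposition \ref{existence}, it lies in $\fn(R)$ for some $G$-admissible $R$.
\end{proof}

\begin{noname}
{\bf Proof of Theorem A.}
Take $G$ trivial in Theorem \ref{main}. Equivariance is clear, since the definitions of $\fn(R)$ and $\rho_R$ involve no choice. \hfill\qedsymbol
\end{noname}

\section{Borel subalgebras with a given base}

Throughout this section, $R=\bk[f]$ is a closed subalgebra of $B$. The map $H_f$ is $R$-linear, so $R\cap H_f(B)$ is an ideal of $R$. As in the Introduction, $\pi$ denotes its generator.

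\begin{lemma}\label{image}
\mbox{\ }
\begin{enumerate}[\rm(a)]
\item $\rho_R(\fn(R)\cap\fh)=\pi R\,\partial$.
\item $\pi R\,\partial$ has codimension at most one in $\fw(R)$ and contains $[\fw(R),\fw(R)]$.
\item If $\pi\neq0$ and $q\partial\in\fw(R)$, then $q$ vanishes at every root of $\pi$.
\item If $\pi\neq0$ and $c$ is a root of $\pi$, then $f-c$ is reducible in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H_g(f)=-H_f(g)$, we have $H_g\in\fn(R)$ if and only if $H_f(g)\in R$, and in that case $\rho_R(H_g)=-H_f(g)\,\partial$. This proves (a).
Part (b) follows, because $\fh$ has codimension one in $\fg$ and contains $[\fg,\fg]$.

(c) By (b), $\pi$ divides $q\pi'-q'\pi$ and hence divides $q\pi'$. At a root of $\pi$, the multiplicity of $\pi'$ is smaller than that of $\pi$, so $q$ vanishes there.

(d) Choose $g$ with $H_f(g)=\pi$, and suppose that $f-c$ is irreducible. For degree reasons, $f-c$ does not divide both $f_x$ and $f_y$. So $H_f$ induces a nonzero derivation of the one-dimensional domain $B/(f-c)$, and the kernel of this derivation is $\bk$.
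The class of $g$ lies in that kernel, so $g=g_0+(f-c)g_1$ with $g_0\in\bk$ and $g_1\in B$. Then $H_f(g_1)=\pi/(f-c)\in R$, which contradicts the definition of $\pi$.
\end{proof}

By part (d), if $f-c$ is irreducible for every $c\in\bk$ then $\pi\in\{0,1\}$.

\begin{noname}
{\bf Proof of Theorem B.}
Part (a) is Lemma \ref{image}(b).

(b) If $\pi=0$ then $\dim\fw(R)\le1$. So $\fw(R)$ is its own unique Borel subalgebra, and Theorem A applies. Moreover, $\fn(R)\cap\fh=\fa(R)$ by Lemmas \ref{image}(a) and \ref{kernel}(a).

(c) Since $\fw(R)\neq0$, the first assertion follows from Lemma \ref{witt}.
Suppose that $\fs_{c,m}\subseteq\fw(R)$. Then $(f-c)\partial\in\fw(R)$, which means that $\xi(f)=f-c$ for some $\xi\in\fg$. Lemma \ref{image}(c) gives $\pi=(f-c)^n$ for some $n\ge0$.
We also have $(f-c)^m\partial\in[\fs_{c,m},\fs_{c,m}]\subseteq\pi R\,\partial$, so $n\le m$. The converse and the last assertion follow from the inclusion $\pi R\,\partial\subseteq\fw(R)$.

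(d) We have $\fa(R)\subseteq\fb$, so Lemma \ref{kernel}(c) shows that $\fb$ is abelian if and only if $\fb=\fa(R)$.
If $\dim\fs\le1$ then $\fb^{(1)}=[\fb,\fb]$ lies in $\fh\cap\ker\rho_R=\fa(R)$, so the derived length is at most $2$.

Suppose that $\dim\fs=2$. In the same way $\fb^{(2)}\subseteq\fa(R)$, so the derived length is at most $3$.
Choose $\eta\in\fb^{(1)}$ such that $p:=\eta(f)\neq0$, and let $r=f^3$. As $\dv\eta=0$, formula \eqref{bracket} gives
$$
[\eta,H_r]=H_{pr'}\in\fb^{(1)}\qquad\text{and}\qquad[\eta,H_{pr'}]=H_{p(pr')'}\in\fb^{(2)} .
$$
The polynomial $p(pr')'$ has degree $2\deg p+1$ in $f$. So $\fb^{(2)}\neq0$. \hfill\qedsymbol
\end{noname}

\section{Examples}

\begin{lemma}\label{forms}
Let $F,g\in B$ be homogeneous, with $F$ square-free of degree $d\ge2$. If $\{F,g\}\in\bk F^j$ for some $j\ge0$, then $\{F,g\}=0$.
\end{lemma}

\begin{proof}
Suppose that $\{F,g\}$ is a nonzero multiple of $F^j$. Then $g$ has degree $e=d(j-1)+2$, so $j\ge e/d$.
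Let $\ell$ be a linear factor of $F$ and let $a$ be its multiplicity in $g$. After a linear change of coordinates, $\ell=x$ and
$$
F\equiv\alpha xy^{d-1}\pmod{x^2},\qquad g\equiv\beta x^ay^{e-a}\pmod{x^{a+1}},
$$
with $\alpha\beta\neq0$. Hence
$$
\{F,g\}\equiv\alpha\beta\,(e-ad)\,x^ay^{d+e-a-2}\pmod{x^{a+1}} .
$$
So $a=e/d$ or $a=j$, and in both cases $a\ge e/d$. The sum of these multiplicities over the $d$ linear factors of $F$ is at most $e$. Therefore each of them equals $e/d$, and $g\in\bk F^{e/d}$. But then $\{F,g\}=0$, a contradiction.
\end{proof}

\begin{proposition}\label{general}
Let $f\in B$ have degree $d\ge3$ and square-free leading form $F$. Then $R=\bk[f]$ is closed and $\pi=0$. If $f=F(x-x_0,y-y_0)+c$ for some $x_0,y_0,c\in\bk$, then
$$
\fn(R)=RH_f\oplus\bk\big((x-x_0)\partial_x+(y-y_0)\partial_y\big).
$$
Otherwise, $\fn(R)=RH_f$.
\end{proposition}

\begin{proof}
As $F$ is not a proper power, \ref{closed} shows that $\bk[f]$ and $\bk[F]$ are closed.
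Let us call $g\in B$ {\it reduced\/} if $g=0$ or if its leading form $\bar g$ does not belong to $\bk[F]$. By induction on the degree, each element of $B$ is the sum of a reduced element and an element of $R$.
If $g\neq0$ is reduced then $\{F,\bar g\}\neq0$, and this is the leading form of $\{f,g\}$. By Lemma \ref{forms},
\begin{equation}\label{notleading}
\text{if $g\neq0$ is reduced, then $\{F,\bar g\}$ is not the leading form of an element of $R$.}
\end{equation}
In particular, $\pi=0$.

Suppose that $\fn(R)\neq RH_f$, and let $E=x\partial_x+y\partial_y$. Since $\fn(R)\cap\fh=RH_f$, the algebra $\fn(R)$ contains an element $\xi=E+H_g$ with $g$ reduced. So
$$
\xi(f)=E(f)-\{f,g\}\in R .
$$
If $\deg g\ge3$ then the leading form of $\xi(f)$ is $-\{F,\bar g\}$, contrary to \eqref{notleading}. So $\deg g\le2$ and $\xi(f)\in\bk f+\bk$.
Let $g_2$ be the quadratic part of $g$. Comparing terms of degree $d$ gives $dF-\{F,g_2\}\in\bk F$, where $dF$ means $d$ times $F$. By Lemma \ref{forms} we get $g_2\in\bk[F]$, and so $g_2=0$ because $d\ge3$.

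Thus $\xi=(x-x_0)\partial_x+(y-y_0)\partial_y$ for some $x_0,y_0\in\bk$, and $\xi(f)-d\cdot f\in\bk$. This means that $f=F(x-x_0,y-y_0)+c$. Conversely, if $f$ has this form then $\xi\in\fn(R)$, and Theorem B(b) gives the stated equality.
\end{proof}

\begin{noname}
{\bf Proof of Corollary C.}
The first assertion follows from Proposition \ref{general} and Theorem B(b).
For the second, take $f=y^d+u(x)$, where $u$ is monic of degree $d$ and has $d-1$ distinct critical values. It is classical that these values can be prescribed arbitrarily. They are also the critical values of $f$, whereas $F(x-x_0,y-y_0)+c$ has only one critical value. So $\bk[f]H_f$ is a Borel subalgebra.

By Theorem A, conjugate Borel subalgebras have bases that differ by an automorphism of $B$. Hence the conjugacy class of $\bk[f]H_f$ determines the set of critical values of $f$ up to an affine transformation of $\bk$. This gives $d-3$ parameters, and $d$ is arbitrary. \hfill\qedsymbol
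\end{noname}

\begin{example}\label{regular}
Let us locate the regular Borel subalgebras (compare \cite{Pal}). Suppose that $\fb$ is a Borel subalgebra that is graded for the standard $\mathbb Z^2$-grading. It is normalized by $x\partial_x$ and $y\partial_y$, so by maximality it contains them.
Write its base as $R=\bk[f]$ with $f(0,0)=0$. Then $xf_x$ and $yf_y$ belong to $\bk f$, so we may take $f=x^ay^b$ with $\gcd(a,b)=1$. In particular $f\partial\in\fs$, where $\fs=\rho_R(\fb)$. There are three cases.
\begin{itemize}
\item If $f=xy$ then $\pi=0$ by Lemma \ref{forms}, and $\fb=RH_f\oplus\bk\,x\partial_x$.
\item If $f\in\{x,y\}$ then $\pi=1$, and $\fs=\fs_{0,m}$ for some $m\ne1$.
\item Otherwise $\{f,xy\}=(a-b)f\neq0$ and $H_f$ vanishes at the origin. So $\pi=f$, and $\fs=\fs_{0,m}$ for some $m\ge2$.
\end{itemize}
\end{example}

\begin{example}
Let $f=x+x^2y$ and $R=\bk[f]$, which is closed because $f$ has degree one in $y$. We have $\{f,xy\}=f$, so $\pi$ divides $f$.
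If $\{f,g\}=1$ then $fg-xy\in\ker H_f=R$. This is impossible, because $fg-xy$ takes the values $0$ and $1$ on the two components of the curve $f=0$. So $\pi=f$, and Lemma \ref{image}(c) gives $\fw(R)=fR\,\partial$.

By Theorem B, each $\fs_{0,m}$ with $m\ge2$ gives a Borel subalgebra of derived length $3$. Each line $\bk p\partial$, where $p\in fR$ lies in none of the spaces $\bk f+\bk f^m$, gives one of derived length $2$.
None of these is conjugate to a regular Borel subalgebra. Indeed, $f$ has a reducible fibre and no critical point, and no monomial has both properties.
\end{example}

\begin{example}\label{line}
Let $\xi=y\partial_x+(y+x^2)\partial_y$, which has divergence $1$. We claim that $\bk\xi$ is a Borel subalgebra of $\fg$.
By Theorem A(a), it suffices to show that no nonconstant $f\in B$ satisfies $\xi(f)\in\bk[f]$. Suppose that $f$ does.

Give $x$ and $y$ the weights $2$ and $3$. Then $\xi$ raises the weighted degree by at most $1$, and $f$ has weighted degree at least $2$. So $\xi(f)=af+b$ with $a,b\in\bk$. Since $\xi$ vanishes at the origin, we may subtract a constant from $f$ and assume that $f(0,0)=0$ and $b=0$.

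Define $C(u)=\sum_{n\ge2}c_nu^n\in\mathbb Q[[u]]$ by the equation $C=u^2+CC'$, that is,
$$
c_2=1\qquad\text{and}\qquad c_n=\sum_{i+j=n+1,\ \, i,j\ge2} j\,c_ic_j\quad(n\ge3).
$$
The $c_n$ are positive and $c_n\ge(n-1)c_{n-1}$, so $C$ diverges. The series $\varphi(x)=-C(-x)$ has order $2$ and satisfies $\varphi\varphi'=\varphi+x^2$. It follows that $\psi(x)=f(x,\varphi(x))$ satisfies $\psi(0)=0$ and
$$
\varphi\,\psi'=a\psi .
$$
If $\psi$ had finite order $n\geq1$, the left side would have order $n+1$, while the right side would have order $n$ or be zero. So $\psi=0$.
Hence $\varphi$ is algebraic over $\bk(x)$. Its coefficients are rational, so it is algebraic over $\mathbb Q(x)$. This is a contradiction, since algebraic power series converge.
\end{example}

\section{Transitive Borel subalgebras}

\begin{noname}\label{GM}
We need the Regularity Theorem for the Gauss--Manin connection, in the following special case. Let $f\in B\setminus\bk$, $K=\bk(f)$ and $B_K=B\otimes_{\bk[f]}K$.
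The de Rham cohomology $H=\Omega^1_{B_K/K}/dB_K$ of the generic fibre of $f$ is a finite-dimensional $K$-vector space. It carries a connection $\nabla=\nabla_{d/df}$ such that, for $\theta,\eta\in\Omega^1_{B/\bk}$,
$$
d\theta=df\wedge\eta\quad\Longrightarrow\quad\nabla[\theta]=[\eta].
$$
The theorem states that $(H,\nabla)$ has a regular singularity at every place of $K$, including $f=\infty$. See \cite[Th\'eor\`eme II.7.9]{Del} for $\bk=\mathbb C$; the general case follows by the Lefschetz principle.

A subconnection of a regular connection is regular, and the rank one connection given by $\nabla e=\lambda e$ with $\lambda\in\bk^*$ is irregular at infinity. Therefore:
\begin{equation}\label{noexp}
\text{if $e\in H$ and $\nabla e=\lambda e$ for some $\lambda\in\bk^*$, then $e=0$.}
\end{equation}
\end{noname}

\begin{lemma}\label{slice}
Let $R=\bk[f]$ be a closed subalgebra of $B$. If $\xi(f)=1$ for some $\xi\in\fg$, then $\{f,g\}=1$ for some $g\in B$.
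\end{lemma}

\begin{proof}
We have to show that $\pi=1$. Since $\partial\in\fw(R)$, Lemma \ref{image}(c) reduces this to showing that $\pi\neq0$.
Let $\lambda=\dv\xi$. If $\lambda=0$ then we are done by Lemma \ref{image}(a).

Suppose that $\lambda\neq0$, and let $\theta$ be the contraction of $\omega$ with $\xi$. Then
$$
df\wedge\theta=\xi(f)\,\omega=\omega\qquad\text{and}\qquad d\theta=\lambda\omega=df\wedge\lambda\theta .
$$
So $\nabla[\theta]=\lambda[\theta]$, and \eqref{noexp} gives $[\theta]=0$. That is, $\theta=du+v\,df$ for some $u,v\in B_K$. It follows that $\omega=df\wedge du$.
Choose $p\in R\setminus\{0\}$ such that $pu\in B$. Then $\{f,pu\}=p$, so $\pi\neq0$.
\end{proof}

\begin{noname}
{\bf Proof of Theorem D.}
Let $\Phi=(f,g)$ satisfy $\{f,g\}=1$, so that $\partial_f=-H_g$ and $\partial_g=H_f$. If $f=r(f_1)$ then $r'(f_1)$ divides $1$; hence $R=\bk[f]$ is closed. We have $\pi=1$ and $\fw(R)=R\,\partial$.
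The derivations $f\partial_f$ and $g\partial_g$ have divergence $1$. By Lemma \ref{kernel}(b), $\ker\rho_R=(\bk[f]+\bk g)\,\partial_g$, and so
\begin{equation}\label{pullback}
\ft_\Phi=\rho_R^{-1}(\fs_{0,0}),\qquad\text{where }\fs_{0,0}=\bk\partial+\bk f\partial .
\end{equation}
By Theorems A and B, $\ft_\Phi$ is a Borel subalgebra. It is transitive because it contains $\partial_f$ and $\partial_g$.

Conversely, let $\fb$ be a transitive Borel subalgebra. Then $\dim\fb>1$, so $\fb=\rho_R^{-1}(\fs)$ for some pair $(R,\fs)$, with $R=\bk[f]$.
Suppose that all elements of $\fs$ vanish at some $c\in\bk$. Then the ideal $I=(f-c)B$ is $\fb$-stable. Choose a point $P$ of the curve $f=c$, and let $n\ge1$ be the order of vanishing of $f-c$ at $P$. By transitivity, some $\xi\in\fb$ is such that $\xi(f-c)$ vanishes to order $n-1$ at $P$. This contradicts $\xi(f-c)\in I$.

So the elements of $\fs$ have no common zero. By Lemma \ref{witt}, $\fs$ is $\bk\partial$ or $\fs_{0,0}$, and in both cases it contains $\partial$. Lemma \ref{slice} provides $g\in B$ with $\{f,g\}=1$. Then $\fw(R)=R\,\partial$, and the maximality of $\fs$ gives $\fs=\fs_{0,0}$. By \eqref{pullback}, $\fb=\ft_\Phi$ with $\Phi=(f,g)$.

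Finally, if $\Phi$ is an automorphism then it conjugates $\ft$ to $\ft_\Phi$. Suppose conversely that $\ft_\Phi$ is conjugate to $\ft$. The bases of these algebras are $\bk[f]$ and $\bk[x]$, so Theorem A implies that $B=\bk[f,h]$ for some $h$. Rescaling $h$, we may assume that $\{f,h\}=1$. Then $g-h\in\ker H_f=\bk[f]$, so $B=\bk[f,g]$ and $\Phi$ is an automorphism.

Pull-back by $\Phi$ is an isomorphism of Lie algebras $\ft\to\ft_\Phi$, and the last sentence of the Theorem follows. \hfill\qedsymbol
\end{noname}

\end{document}
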